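\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\areg}{\alpha^{\mathrm{reg}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The smallest solid angle of a simplex]{The smallest solid angle of a simplex in Euclidean and hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
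We prove the conjecture of Akopyan and Karasev that every simplex in $\R^n$ has a solid angle not larger than that of the regular simplex. In fact, the harmonic mean of the solid angles is at most this value, with equality only for regular simplices, and the inequality is strict for hyperbolic simplices. Moreover, if a convex polytope is combinatorially equivalent to a regular polytope other than the 600-cell, then it has a solid angle not larger than that of the regular one. The proofs rest on a sharp comparison between the solid angle of a cone and that of its dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Every Euclidean or hyperbolic triangle has an angle of at most $\pi/3$. In dimension three, estimates of this kind for solid angles govern the deformation of ball packings, which was studied by Cooper and Rivin \cite{CR} and by Glickenstein \cite{G}. Ge and Hua \cite[\S2.4]{GH} considered a hyperbolic tetrahedron spanned by the centers of four mutually tangent balls. They proved that the solid angle at the largest ball is the smallest of the four, and that it does not exceed the solid angle of the regular Euclidean tetrahedron. This is why their combinatorial Yamabe flow collapses when at most 22 tetrahedra meet at each vertex. In this paper, we establish the comparison with the regular simplex for all simplices in all dimensions.

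Throughout, $n\geq2$. By a \emph{cone} we mean a convex polyhedral cone in $\R^n$ with apex $0$ which has interior points and contains no line. The \emph{solid angle} $\alpha(C)$ of a cone $C$ is the fraction of the unit sphere that lies in $C$. The \emph{dual cone} is
$$C^*:=\{y\in\R^n:\ip{x}{y}\geq0\ \text{for all}\ x\in C\}.$$
For a vertex $v$ of a convex polytope $P$, we denote by $C_v$ the tangent cone of $P$ at $v$, and call $\alpha_v:=\alpha(C_v)$ the solid angle at $v$. We write $\areg_n$ for the solid angle of the regular simplex in $\R^n$.

\begin{problem}[Akopyan and Karasev \cite{AK}]\label{prob}
Does every simplex in $\R^n$ have a vertex $v$ with $\alpha_v\leq\areg_n$?
\end{problem}

Akopyan and Karasev conjectured that the answer is yes. They proved this for $n=3$, and for $n=4$ when the simplex is sufficiently close to a regular one. To our knowledge, the problem has remained open for every $n\geq4$. Averaging the angles, as one does for triangles, cannot solve it. For $n\geq3$ the arithmetic mean of the solid angles can exceed $\areg_n$, see Remark~\ref{rem:mean}. Our first result shows that the harmonic mean cannot.

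\begin{theorem}\label{thm:simplex}
The solid angles $\alpha_0,\dots,\alpha_n$ of any simplex in $\R^n$, and of any compact simplex in $\HH^n$, satisfy
\begin{equation}\label{eq:main}
\frac1{\alpha_0}+\dots+\frac1{\alpha_n}\geq\frac{n+1}{\areg_n}.
\end{equation}
Equality holds if and only if the simplex is Euclidean and regular. In particular, every other simplex has a solid angle strictly smaller than $\areg_n$.
\end{theorem}

The same question makes sense for the other regular polytopes. In \cite{AK} it was studied for polytopes in $\R^3$ with three or four faces at each vertex. We answer it in all cases but one.

\begin{theorem}\label{thm:regular}
Let $R\subset\R^n$ be a regular convex polytope other than the 600-cell, and let $P\subset\R^n$ be a convex polytope combinatorially equivalent to $R$. Then some solid angle of $P$ is strictly smaller than the solid angle of $R$, unless all tangent cones at the vertices of $P$ are congruent to those of $R$.
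\end{theorem}

Both theorems follow from a comparison principle for cones. A cone is \emph{of type $\Delta$} if its bounded cross-sections are combinatorially equivalent to the $(n-1)$-dimensional polytope $\Delta$. It is \emph{simplicial} if $\Delta$ is a simplex. It is \emph{regular} if it is the cone over a regular polytope whose center is the point of its affine hull nearest to $0$.

\begin{theorem}\label{thm:cone}
Let $\Delta$ be a simplex, a cross-polytope, a cube or a polygon. Let $C$ and $K$ be cones of type $\Delta$, with $K$ regular. Then
$$\alpha(C^*)\geq\alpha(K^*)\quad\text{implies}\quad\alpha(C)\leq\alpha(K).$$
Under this hypothesis, $\alpha(C)=\alpha(K)$ only if $C$ is congruent to $K$.
\end{theorem}

The \emph{mean width} of a spherical polytope is the probability that a uniformly random great hypersphere meets it. We obtain a discrete isoperimetric inequality on the sphere.

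\begin{corollary}\label{cor:sphere}
Among spherical simplices of a given volume in $\Sph^{n-1}$, the regular ones, and only those, have the least mean width.
\end{corollary}

Our argument resembles the comparison principles of \cite[\S2.4]{GH}, which have three ingredients. One works at an extremal vertex. One joins a configuration to its mirror image, and uses concavity to see that the symmetric configuration halfway between them is better. Finally, one bounds a concave function by its tangent at the regular configuration. In \cite{GH} the concave function is the extended Cooper--Rivin functional, which is available only for tetrahedra spanned by tangent balls. Here the concavity comes from theorems of Borell and Pr\'ekopa. An edge of the cone can be rescaled without changing the cone, and this freedom lets us choose the mirror so that the solid angles of $C$ and $C^*$ increase at the same time. No flow is needed.

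\begin{remark}
\begin{enumerate}
\item The passage from Problem~\ref{prob} to the vertex with the largest dual cone is due to Akopyan and Karasev \cite{AK}. Steiner symmetrization was applied to spherical simplices by B\"or\"oczky \cite{Bo}. Its use along the diagonals of an octahedron goes back to Steiner. Symmetrizing in a hyperplane which bisects the dual body is the idea of Meyer and Pajor's proof of the Blaschke--Santal\'o inequality \cite{MP}.
\item Some cases of Theorem~\ref{thm:cone} were known. For polygons it is the classical isoperimetric inequality for spherical polygons, which we quote. When $K$ is an orthant, the inequality follows from the bound $\alpha(C)\alpha(C^*)\leq4^{-n}$ for simplicial cones, see Lehec \cite{Le}. This gives only $\min_v\alpha_v\leq(n+1)4^{-n}$ for a simplex. Among all convex cones the circular ones are extremal, by Gao, Hug and Schneider \cite{GHS}.
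\item We do not settle the case of the 600-cell. It would follow from Theorem~\ref{thm:cone} for the icosahedron, which our symmetrization does not reach.
\end{enumerate}
\end{remark}

In Section~\ref{sec:cones} we study regular cones, rule out degeneration, and introduce the symmetrization. In Section~\ref{sec:compare} we compare simplicial cones and cones over cross-polytopes with regular ones. The main results are proved in Section~\ref{sec:proofs}. The Appendix lists the constants in low dimensions.

\section{Geometry of convex cones}\label{sec:cones}

\subsection{Regular cones}
We use two expressions for the solid angle. First, $\alpha(C)=\gamma_n(C)$, where $\gamma_n$ is the standard Gaussian measure on $\R^n$. Second, let $e$ be a unit vector and $A\subset e^\perp$ a measurable set. By central projection, the rays through $e+A$ occupy the fraction
\begin{equation}\label{eq:mu}
\mu(A):=\frac1{|\Sph^{n-1}|}\int_A(1+|y|^2)^{-n/2}\,dy
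\end{equation}
of the unit sphere.

We quote two concavity theorems.

\begin{lemma}[Pr\'ekopa \cite{Pr}]\label{lem:prekopa}
If $F:\R^k\times\R^l\to[0,\infty)$ is log-concave, then so is $t\mapsto\int_{\R^k}F(u,t)\,du$.
\end{lemma}

\begin{lemma}[Borell \cite{Bor}]\label{lem:borell}
Let $\nu$ be a measure on $\R^k$ with density $\varphi^{-(k+1)}$, where $\varphi$ is positive and convex. Then for convex sets $A,B$ of positive measure,
$$\frac1{\nu\big(\frac{A+B}2\big)}\leq\frac12\left(\frac1{\nu(A)}+\frac1{\nu(B)}\right).$$
\end{lemma}

Lemma~\ref{lem:borell} applies to $\mu$ with $k=n-1$, since $\sqrt{1+|y|^2}$ is convex.

Fix a unit vector $e_0$ and a regular $(n-1)$-dimensional polytope $\Delta\subset e_0^\perp$ centered at $0$. Up to congruence, the regular cones of type $\Delta$ are
$$K(\Delta,\lambda):=\{w(e_0+\lambda x):w\geq0,\ x\in\Delta\},\qquad\lambda>0.$$
If $\Delta^\circ$ denotes the polar of $\Delta$ in $e_0^\perp$, then
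\begin{equation}\label{eq:dual}
K(\Delta,\lambda)^*=K(-\Delta^\circ,1/\lambda).
\end{equation}
As $\lambda$ runs from $0$ to $\infty$, the solid angle of $K(\Delta,\lambda)$ increases strictly from $0$ to $\frac12$, and that of its dual decreases strictly from $\frac12$ to $0$.

When $\Delta$ is a simplex, we scale it so that $K(\Delta,1)$ is an orthant, and write $K_\lambda:=K(\Delta,\lambda)$. The orthant is self-dual, so $K_\lambda^*=K_{1/\lambda}$ by \eqref{eq:dual}. A simplicial cone is regular if and only if its unit generators have equal pairwise inner products. Set
$$h(t):=\log\alpha(K_{\exp t}),\qquad t\in\R.$$

\begin{proposition}\label{prop:concave}
The function $h$ is smooth and concave, $h'>0$, and $h(0)=-n\log2$.
\end{proposition}
\begin{proof}
Smoothness follows from \eqref{eq:mu}, and the value at $0$ is clear. The barycentric subdivision cuts $\Delta$ into $n!$ congruent simplices. One of them is $\conv(0,c_1,\dots,c_{n-1})$, where $c_j$ is the center of $F_j$ for a flag of proper faces $F_1\subset\dots\subset F_{n-1}$. The point $c_j$ is the orthogonal projection of $0$ to the affine hull of $F_j$. Hence $\ip{c_i}{c_j}=|c_j|^2>0$ for $i\leq j$.

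The part of $K_\lambda$ over this simplex consists of the points $we_0+\sum_jd_jc_j$ with $d_j\geq0$ and $\sum_jd_j\leq\lambda w$. Substitute $w=\exp u_0$, $d_j=\exp u_j$ and $\lambda=\exp t$ in the Gaussian integral. Up to a constant factor, $\alpha(K_{\exp t})$ becomes the integral over $u\in\R^n$ of
$$\exp\Big(\sum_{j=0}^{n-1}u_j-\frac12\exp(2u_0)-\frac12\sum_{i,j=1}^{n-1}\ip{c_i}{c_j}\exp(u_i+u_j)\Big),$$
restricted to the set $\sum_{j\geq1}\exp(u_j-u_0-t)\leq1$. The integrand is log-concave, and the set is convex in $(u,t)$. So $h$ is concave by Lemma~\ref{lem:prekopa}. A concave, strictly increasing function on $\R$ has positive derivative.
\end{proof}

The exponential substitution above is standard for unconditional convex bodies, see e.g.\ \cite{CFM}.

\subsection{Degenerate cones}
A simplicial cone can degenerate only if its solid angle, or that of its dual, tends to zero.

\begin{lemma}\label{lem:compact}
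Let $C$ be generated by linearly independent unit vectors $v_1,\dots,v_n$, and suppose that $\alpha(C)\geq c$ and $\alpha(C^*)\geq c$ for some $c>0$. Then
$$|\det(v_1,\dots,v_n)|\geq n!\,c\,(c/n)^n|B|,$$
where $|B|$ is the volume of the unit ball $B$.
\end{lemma}
\begin{proof}
The convex body $C^*\cap B$ has volume at least $c|B|$ and surface area at most $n|B|$. The volume of a convex body is at most its inradius times its surface area. So $C^*\cap B$ contains a ball of radius $\delta:=c/n$, with center $w$ say. Then $\ip{w-\delta v_i}{v_i}\geq0$, i.e.\ $\ip w{v_i}\geq\delta$, for every $i$.

If $x=\sum_i\lambda_iv_i\in C\cap B$, it follows that $\delta\sum_i\lambda_i\leq\ip wx\leq1$. Hence
$$C\cap B\subset\delta^{-1}\conv(0,v_1,\dots,v_n).$$
Comparing volumes proves the lemma.
\end{proof}

\subsection{Symmetrization}
Let $C$ be a cone. A unit vector $e$ is called \emph{balanced} for $C$ if the hyperplane $e^\perp$ divides $C^*$ into two parts of equal solid angle.

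\begin{lemma}\label{lem:balance}
Let $u,v\in C$ be linearly independent. Then there are positive multiples $a$ of $u$ and $b$ of $v$ such that $a-b=2me$, where $m>0$ and $e$ is balanced for $C$.
\end{lemma}
\begin{proof}
For $s\in[0,1]$ the vector $(1-s)u-sv$ is nonzero. The Gaussian measure of
$$\{y\in C^*:\ip y{(1-s)u-sv}>0\}$$
is therefore continuous in $s$. It equals $\alpha(C^*)$ at $s=0$ and vanishes at $s=1$. So it equals $\frac12\alpha(C^*)$ for some $s\in(0,1)$. Take $a=(1-s)u$ and $b=sv$.
\end{proof}

Let $e$ be balanced for $C$. We write $x'$ for the orthogonal projection of a vector $x$ to $e^\perp$, and $D$ for the projection of $C$. Neither $e$ nor $-e$ lies in $C$, since otherwise $C^*$ would lie on one side of $e^\perp$. So the line $x+\R e$ meets $C$ in a bounded segment for each $x\in D$. We call this segment the \emph{chord} over $x$, and write it as
$$\{x+ze:z_-(x)\leq z\leq z_+(x)\}.$$
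The function $z_+$ is concave and $z_-$ is convex. Both are piecewise linear and positively homogeneous. Hence the Steiner symmetral
$$S_eC:=\Big\{x+ze:x\in D,\ |z|\leq\tfrac12\big(z_+(x)-z_-(x)\big)\Big\}$$
is convex, polyhedral and invariant under dilations. Each of its chords is the average of the corresponding chords of $C$ and of the mirror image of $C$ in $e^\perp$.

\begin{theorem}\label{thm:symm}
If $e$ is balanced for $C$, then $S:=S_eC$ is a cone, and
$$\alpha(S)\geq\alpha(C),\qquad\alpha(S^*)\geq\alpha(C^*).$$
The first inequality is strict unless $S=C$.
\end{theorem}
\begin{proof}
By Fubini's theorem,
$$\alpha(C)=\int_D\gamma_1\big([z_-(x),z_+(x)]\big)\,d\gamma_{n-1}(x).$$
Among intervals of a given positive length, the centered one has strictly the largest Gaussian measure. This proves the first inequality. Equality forces $z_++z_-=0$ on the interior of $D$, and then $S=C$.

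For the second inequality, set
$$A_\pm:=\{y\in e^\perp:y\pm e\in C^*\},\qquad A:=\{y\in e^\perp:y+e\in S^*\}.$$
If $y_\pm\in A_\pm$ and $x\in D$, then
$$\ip{y_+}x+z_-(x)\geq0,\qquad\ip{y_-}x-z_+(x)\geq0.$$
Averaging gives
$$\Big\langle\frac{y_++y_-}2,x\Big\rangle\geq\frac{z_+(x)-z_-(x)}2.$$
Hence $\frac12(A_++A_-)\subset A$. Since $e$ is balanced, $\mu(A_+)=\mu(A_-)=\frac12\alpha(C^*)$. Lemma~\ref{lem:borell} now yields $\mu(A)\geq\frac12\alpha(C^*)$. As $S^*$ is symmetric in $e^\perp$,
$$\alpha(S^*)=2\mu(A)\geq\alpha(C^*).$$
In particular $S$ and $S^*$ both have interior points, so $S$ is a cone.
\end{proof}

\section{Comparison principles}\label{sec:compare}

\begin{definition}
A cone $K$ \emph{dominates} a cone $C$ if $\alpha(K)\geq\alpha(C)$ and $\alpha(K^*)\geq\alpha(C^*)$. The domination is \emph{strict} if at least one of the two inequalities is strict.
\end{definition}

\subsection{Simplicial cones}

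\begin{proposition}\label{prop:simplicial}
Every simplicial cone which is not regular is strictly dominated by a regular simplicial cone.
\end{proposition}
\begin{proof}
Let $C$ be simplicial and not regular, so that $n\geq3$. The solid angles of a simplicial cone and of its dual depend continuously on the generators. By Lemma~\ref{lem:compact}, the $n$-tuples of unit vectors which generate a cone dominating $C$ form a compact set. Among these cones choose $K$ to maximize $\alpha(K)+\alpha(K^*)$, and let $v_1,\dots,v_n$ be its unit generators.

Apply Lemma~\ref{lem:balance} to $K$ and the pair $v_1,v_2$. We get $a-b=2me$ with $e$ balanced for $K$. Set $p:=a'=b'$. The vectors $p,v_3',\dots,v_n'$ form a basis of $e^\perp$. For $\lambda,\lambda_j\geq0$, the chord of $K$ over $\lambda p+\sum_{j\geq3}\lambda_jv_j'$ is the segment with endpoints
$$\lambda b+\sum_{j\geq3}\lambda_jv_j\quad\text{and}\quad\lambda a+\sum_{j\geq3}\lambda_jv_j.$$
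Its length is $2m\lambda$. So $S_eK$ is the simplicial cone generated by
$$p+me,\quad p-me,\quad v_3',\ \dots,\ v_n'.$$

By Theorem~\ref{thm:symm} and the choice of $K$, we have $S_eK=K$. Thus the chord $[b,a]$ over $p$ and the chords $\{v_j\}$ over $v_j'$ are centered on $e^\perp$. The reflection in $e^\perp$ therefore interchanges $v_1$ and $v_2$, and fixes $v_3,\dots,v_n$. Hence $\ip{v_1}{v_j}=\ip{v_2}{v_j}$ for all $j\geq3$.

The same argument applies to every pair of generators. So $\ip{v_i}{v_k}=\ip{v_j}{v_k}$ for all distinct $i,j,k$, and $K$ is regular. We have shown that every maximizer is regular. Hence $C$ is not a maximizer, and the domination is strict.
\end{proof}

\subsection{Cones over cross-polytopes}
In this subsection $k:=n-1\geq2$. Symmetrization may make adjacent facets coplanar, so we work in a slightly larger class.

\begin{definition}\label{def:cross}
A \emph{cross cone} is a cone $C$ with nonzero generators $v_{\pm1},\dots,v_{\pm k}$ such that:
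\begin{enumerate}[(a)]
\item $\partial C$ is the union of the $2^k$ sets obtained by choosing one vector from each pair $\{v_i,v_{-i}\}$ and taking all nonnegative combinations;
\item $v_i+v_{-i}\in\inte C$ for $1\leq i\leq k$.
\end{enumerate}
\end{definition}

A cone over a combinatorial cross-polytope is a cross cone. By (b), every combination of $v_i$ and $v_{-i}$ with positive coefficients is an interior point. So the definition is unaffected by rescaling the generators. Both $v_i$ and $v_{-i}$ lie on $\partial C$, and hence they are linearly independent.

\begin{lemma}\label{lem:cross}
Let $C$ be a cross cone. Let $a,b,m,e$ be given by Lemma~\ref{lem:balance} for the pair $v_1,v_{-1}$, and set $p:=a'=b'$. Then $S_eC$ is a cross cone with the pairs of generators $p\pm me$ and $v_{\pm i}'$, $2\leq i\leq k$.
\end{lemma}
\begin{proof}
Let $E$ be the set of nonnegative combinations which use one vector from each of the pairs $2,\dots,k$. By (a),
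\begin{equation}\label{eq:boundary}
\partial C=\{q+\lambda a,\ q+\lambda b:q\in E,\ \lambda\geq0\}.
\end{equation}

Fix $q\in E$. Since $q+a\in\partial C$, there is a nonzero $y\in C^*$ with $\ip yq=\ip ya=0$. Since $a+b\in\inte C$, we have $\ip yb>0$, and so $\ip ye<0$. Hence $q+\lambda a+\epsilon e\notin C$ for all $\lambda\geq0$ and $\epsilon>0$. In the same way $q+\lambda b-\epsilon e\notin C$. So the segment $[q+\lambda b,q+\lambda a]$ is the entire chord over $q'+\lambda p$. By \eqref{eq:boundary}, every chord has this form. Therefore
\begin{equation}\label{eq:crosssym}
S_eC=\{q'+\lambda p+ze:q\in E,\ \lambda\geq0,\ |z|\leq m\lambda\}.
\end{equation}
As $S_eC$ is convex, it is generated by the stated vectors. They are nonzero because $\pm e\notin C$.

The points of \eqref{eq:crosssym} with $|z|=m\lambda$ are endpoints of chords, so they lie on the boundary. If $|z|<m\lambda$, then $\lambda>0$, and $q'+\lambda p$ is the projection of the interior point $q+\frac\lambda2(a+b)$ of $C$. Thus $q'+\lambda p\in\inte D$, and $q'+\lambda p+ze$ is an interior point of $S_eC$. This proves (a).

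Finally, $2p$ and $v_i'+v_{-i}'$ are projections of interior points of $C$. They lie in $\inte D$, and are the midpoints of chords of $S_eC$ of positive length. This proves (b).
\end{proof}

\begin{proposition}\label{prop:cross}
Every cross cone is either a regular cone over a cross-polytope, or is strictly dominated by one.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:cross} to the pairs $1,\dots,k$ in turn, and denote the successive balanced directions by $e_1,\dots,e_k$. We claim that after $j$ steps:
\begin{enumerate}[(i)]
\item the vectors $e_1,\dots,e_j$ are orthonormal;
\item for $i\leq j$, the $i$-th pair has the form $p_i\pm m_ie_i$, with $m_i>0$ and $p_i\perp e_1,\dots,e_j$;
\item the remaining generators are orthogonal to $e_1,\dots,e_j$.
\end{enumerate}
Indeed, $e_{j+1}$ is a combination of the pair $j+1$, so it is orthogonal to $e_1,\dots,e_j$ by (iii). Projecting along $e_{j+1}$ changes only the vectors $p_i$ in (ii), and preserves all the orthogonality relations. The claim follows by induction.

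After $k$ steps, the vectors $p_i$ lie on the line orthogonal to $e_1,\dots,e_k$. They are interior points of a cone, so they are positive multiples of one unit vector $e_0$. After rescaling, the generators are $e_0\pm\exp(t_i)e_i$ for some $t\in\R^k$. Call this cone $O_t$. In the coordinates $(w,z_1,\dots,z_k)$ of the basis $e_0,\dots,e_k$,
$$O_t=\Big\{\sum_i|z_i|\exp(-t_i)\leq w\Big\},\qquad O_t^*=\big\{|z_i|\leq w\exp(-t_i)\ \text{for all}\ i\big\}.$$
By Theorem~\ref{thm:symm}, $O_t$ dominates the original cone $C$, and does so strictly unless $C=O_t$.

Let $\bar t\in\R^k$ have all entries equal to the mean of $t_1,\dots,t_k$. Then $O_{\bar t}$ is regular. It remains to show that it strictly dominates $O_t$ when $t\neq\bar t$.

Substitute $w=\exp u_0$ and $|z_i|=\exp u_i$ in the Gaussian integral over $O_t$. The integrand becomes log-concave, and the constraint becomes $\sum_i\exp(u_i-t_i-u_0)\leq1$. By Lemma~\ref{lem:prekopa}, $\log\alpha(O_t)$ is concave in $t$. It is also invariant under permutations of the $t_i$. Averaging over the permutations gives $\alpha(O_{\bar t})\geq\alpha(O_t)$.

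For the dual cone, set $\psi(s):=\gamma_1([-\exp s,\exp s])$. Then
$$\alpha(O_t^*)=\int_0^\infty\prod_{i=1}^k\psi(\log w-t_i)\,d\gamma_1(w).$$
A direct computation gives
$$\frac{\psi(s)}{\psi'(s)}=\int_0^1\exp\Big(\tfrac12(1-u^2)\exp(2s)\Big)\,du,$$
which is strictly increasing in $s$. So $\log\psi$ is strictly concave. If $t\neq\bar t$, replacing $t$ by $\bar t$ strictly increases the product for every $w>0$. Hence $\alpha(O_{\bar t}^*)>\alpha(O_t^*)$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Cones and spherical simplices}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We claim that $C$ is either regular, or strictly dominated by a regular cone of type $\Delta$. For simplices and cross-polytopes, this is Proposition~\ref{prop:simplicial} and Proposition~\ref{prop:cross}. If $\Delta$ is a cube, then $C^*$ is a cross cone. Duality preserves strict domination, and it preserves regularity by \eqref{eq:dual}. So the claim holds in this case too.

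If $\Delta$ is a polygon, then $n=3$ and $4\pi\alpha(C^*)=2\pi-L$, where $L$ is the perimeter of the spherical polygon $C\cap\Sph^2$. Among convex spherical polygons with a given number of sides and a given perimeter $L<2\pi$, the regular ones, and only those, have the largest area; see \cite{FT}. This proves the claim.

Write $K=K(\Delta,\lambda)$. By the claim, some $K_0=K(\Delta,\lambda_0)$ dominates $C$, and either the domination is strict or $C$ is congruent to $K_0$. From
$$\alpha(K_0^*)\geq\alpha(C^*)\geq\alpha(K^*)$$
we get $\lambda_0\leq\lambda$. Hence
$$\alpha(C)\leq\alpha(K_0)\leq\alpha(K).$$
If $\alpha(C)=\alpha(K)$, then $\lambda_0=\lambda$, and all four inequalities are equalities. So the domination is not strict, and $C$ is congruent to $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Let $C$ be the cone over a spherical simplex. The hyperplane $y^\perp$ misses the simplex if and only if $y$ or $-y$ lies in $\inte C^*$. So the mean width is $1-2\alpha(C^*)$. Let $K$ be the regular simplicial cone with $\alpha(K)=\alpha(C)$. Theorem~\ref{thm:cone}, applied to $C^*$ and $K^*$, gives $\alpha(C^*)\leq\alpha(K^*)$, with equality only if $C$ is congruent to $K$.
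\end{proof}

\subsection{Polytopes of regular combinatorial type}
Let $P\subset\R^n$ be a convex polytope. The cone $C_v^*$ consists of the vectors $y$ for which $\ip y\cdot$ attains its minimum over $P$ at $v$. These cones cover $\R^n$ and have disjoint interiors. Hence
\begin{equation}\label{eq:sum}
\sum_v\alpha(C_v^*)=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $N$ be the number of vertices of $R$, let $\Delta$ be its vertex figure, and let $K$ be its tangent cone at a vertex. Then $K$ is regular, and $\alpha(K^*)=1/N$ by \eqref{eq:sum}. By the classification of regular polytopes, $\Delta$ is:
\begin{itemize}
\item a simplex, if $R$ is a polygon, a simplex, a cube, the dodecahedron or the 120-cell;
\item a cross-polytope, if $R$ is a cross-polytope;
\item a cube, if $R$ is the 24-cell;
\item a pentagon, if $R$ is the icosahedron.
\end{itemize}
So Theorem~\ref{thm:cone} applies to $K$ and every tangent cone $C_v$ of $P$.

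Suppose that $\alpha_v\geq\alpha(K)$ for all $v$. If $\alpha(C_v^*)\geq1/N$, then $C_v$ is congruent to $K$ by Theorem~\ref{thm:cone}, and so $\alpha(C_v^*)=1/N$. Thus $\alpha(C_v^*)\leq1/N$ for all $v$. By \eqref{eq:sum}, equality holds at every vertex. Hence every $C_v$ is congruent to $K$.
\end{proof}

\subsection{Euclidean simplices}
We prove a stronger inequality than \eqref{eq:main}, valid for all simple polytopes. For $N\geq n+1$, define $t_N$ by $h(t_N)=-\log N$, and set
$$A_{n,N}:=\exp h(-t_N),\qquad p_{n,N}:=\frac{h'(t_N)}{h'(-t_N)}>0.$$
Thus $A_{n,N}$ is the solid angle of the regular simplicial cone whose dual has solid angle $1/N$. In particular, $A_{n,n+1}=\areg_n$.

\begin{theorem}\label{thm:simple}
Let $P\subset\R^n$ be a simple convex polytope with $N$ vertices. Then
\begin{equation}\label{eq:power}
\frac1N\sum_v\left(\frac{A_{n,N}}{\alpha_v}\right)^{p_{n,N}}\geq1.
\end{equation}
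Equality implies that all the cones $C_v$ are regular. If $N\leq2^n$, then $p_{n,N}\leq1$.
\end{theorem}
\begin{proof}
Write $p=p_{n,N}$ and $A=A_{n,N}$. By Proposition~\ref{prop:concave}, the function $t\mapsto h(t)+p\,h(-t)$ is concave. Its derivative vanishes at $t_N$ by the choice of $p$. Hence
\begin{equation}\label{eq:tangent}
h(t)+p\,h(-t)\leq-\log N+p\log A,\qquad\forall\ t\in\R.
\end{equation}

Given a vertex $v$, choose $t$ with $\alpha(C_v^*)=\exp h(t)$. The dual of $K_{\exp(-t)}$ is $K_{\exp t}$. So Theorem~\ref{thm:cone} gives $\alpha_v\leq\exp h(-t)$, with equality only if $C_v$ is regular. By \eqref{eq:tangent},
$$\alpha(C_v^*)\leq\frac1N\left(\frac A{\alpha_v}\right)^p.$$
Summing over $v$ and using \eqref{eq:sum}, we obtain \eqref{eq:power} and the statement on equality.

If $N\leq2^n$, then $h(t_N)\geq h(0)$, so $t_N\geq0$. By concavity, $h'(t_N)\leq h'(-t_N)$.
\end{proof}

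\begin{proof}[Proof of Theorem~\ref{thm:simplex} in $\R^n$]
Here $N=n+1\leq2^n$, so $p:=p_{n,n+1}\leq1$. By the power mean inequality and \eqref{eq:power},
$$\frac1{n+1}\sum_{i=0}^n\frac{\areg_n}{\alpha_i}\geq\left(\frac1{n+1}\sum_{i=0}^n\Big(\frac{\areg_n}{\alpha_i}\Big)^p\right)^{1/p}\geq1.$$
This proves \eqref{eq:main}. A regular simplex gives equality.

Conversely, suppose that equality holds. For $n=2$, the harmonic mean of the angles equals their arithmetic mean, so the triangle is equilateral. For $n\geq3$, all tangent cones are regular by Theorem~\ref{thm:simple}. So any two edges at the vertex $i$ make the same angle $\varphi_i$, and
$$\varphi_i+\varphi_j+\varphi_k=\pi$$
for all distinct $i,j,k$. As there are at least four vertices, every $\varphi_i$ equals $\pi/3$. Hence all triangular faces are equilateral, and the simplex is regular.
\end{proof}

\begin{remark}\label{rem:mean}
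Proposition~\ref{prop:concave} gives $h(t)+h(-t)\leq2h(0)$, and hence $\areg_n\leq(n+1)4^{-n}$. For $n\geq3$, the solid angles of the regular simplex therefore sum to at most $\frac14$. On the other hand, the solid angle at a vertex tends to $\frac12$ as that vertex approaches an interior point of the opposite facet. So Theorem~\ref{thm:simplex} is false for the arithmetic mean.
\end{remark}

\subsection{Hyperbolic simplices}
Let a simplicial cone have inner unit normals with Gram matrix $G$. Its solid angle equals
$$\Pi(G):=\mathbb P(X_1\geq0,\dots,X_n\geq0),$$
where $X$ is a centered Gaussian vector with covariance $G$. We use Plackett's formula \cite{Pl}. For positive definite $G$ and $j\neq k$, it states that $\partial\Pi/\partial G_{jk}$ is the integral of the density of $X$ over the face $\{x_j=x_k=0\}$ of the positive orthant. In particular, this derivative is positive.

\begin{proof}[Proof of Theorem~\ref{thm:simplex} in $\HH^n$]
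We work in the hyperboloid model, with Lorentzian product $\ip\cdot\cdot$. Let $v_0,\dots,v_n$ be the vertices of the simplex $T$, and let $\nu_j$ be the inner unit normal of the facet opposite to $v_j$. Let $o\in\HH^n$ be the positive multiple of $\sum_iv_i/\ip{v_i}{\nu_i}$. Then $\ip o{\nu_j}$ is positive and independent of $j$, and we denote it by $\sinh r$. So
$$\nu_j=(\cosh r)\,u_j-(\sinh r)\,o$$
for distinct unit vectors $u_j$ in the Euclidean space $o^\perp$.

In the Klein model centered at $o$, the simplex $T$ is the Euclidean simplex
$$T^{E}:=\{x\in o^\perp:\ip x{u_j}\geq-\tanh r\ \text{for all}\ j\},$$
whose inner unit normals are the $u_j$. For $j\neq k$,
$$\ip{\nu_j}{\nu_k}=\ip{u_j}{u_k}-\sinh^2r\,\big(1-\ip{u_j}{u_k}\big)<\ip{u_j}{u_k}.$$
Fix a vertex $i$. The Gram matrices of $(\nu_j)_{j\neq i}$ and $(u_j)_{j\neq i}$ are positive definite with unit diagonal, and so is every matrix on the segment joining them. By Plackett's formula, $\Pi$ increases strictly along this segment. Hence each solid angle of $T$ is strictly smaller than the corresponding solid angle of $T^E$. The Euclidean case, applied to $T^E$, gives \eqref{eq:main} with strict inequality.
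\end{proof}

\section{Appendix}
The first values of the regular solid angle are
$$\areg_2=\frac16,\qquad\areg_3=\frac{3\arccos\frac13-\pi}{4\pi},\qquad\areg_4=\frac{\arccos\frac14}{2\pi}-\frac15.$$
The last one follows from Gram's relation. Their reciprocals are $6$, about $22.8$, and about $102.2$. The number $22.8$ is the threshold that appears in \cite{GH}.

The exponent in \eqref{eq:power} can also be computed. Along the family of regular simplicial cones, write $\alpha=\alpha(K)$ and $\beta=\alpha(K^*)$. Then $p_{n,n+1}$ is the value of $-d\log\beta/d\log\alpha$ at $\beta=1/(n+1)$. For $n=2$ we have $\alpha+\beta=\frac12$, so $p_{2,3}=\frac12$.

For $n=3$, let the equilateral spherical triangle $K^*\cap\Sph^2$ have angles $\theta$ and sides $\ell$. Then
$$\beta=\frac{3\theta-\pi}{4\pi},\qquad\alpha=\frac{2\pi-3\ell}{4\pi},\qquad\cos\ell=\frac{\cos\theta}{1-\cos\theta}.$$
At $\theta=2\pi/3$ we have $\beta=\frac14$ and $d\ell/d\theta=1/\sqrt6$. Hence
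$$p_{3,4}=4\sqrt6\,\areg_3\approx0.43.$$

\end{document}
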